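# A short proof of the Gomi–Tsuji theorem on monotonicity of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomi and Tsuji proved that the magnitude function of a semimetric space of negative type is increasing if the space has at most three points, and that this fails for every larger number of points. We give short, self-contained proofs of both statements. For three points, eliminating one weight reduces the claim to the AM–GM inequality and one elementary estimate. For $n\ge4$ points, a single family of counterexamples works for all $n$, and checking it comes down to a $2\times2$ determinant.

## 1. Introduction

A *semimetric* on $X=\{0,\dots,n-1\}$ is a symmetric function $d$ with $d_{ii}=0$ and $d_{ij}>0$ for $i\ne j$. The triangle inequality is not required. The semimetric has *negative type* if $\sum_{i,j}\lambda_i\lambda_jd_{ij}\le0$ whenever $\sum_i\lambda_i=0$. In that case the matrix $Z(t)=(e^{-td_{ij}})$ is positive definite for all $t>0$. The *weighting* and the *magnitude function* [L] are
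$$w=Z(t)^{-1}\mathbf 1,\qquad M(t)=\operatorname{Mag}(tX)=\sum_i w_i .$$

We prove the main theorem of Gomi and Tsuji [GT, Theorem 1.2], including the sharper forms in their Theorem 3.1 and Section 4.

**Theorem (Gomi–Tsuji).**

**(a)** *If $X$ is a semimetric space of negative type with at most three points, then $M$ is nondecreasing. If $X$ has two or three points, then $M'(t)>0$ for all $t>0$.*

**(b)** *For every $n\ge4$ there is an $n$-point semimetric space of negative type whose magnitude function is not nondecreasing. It can be chosen so that it is not a metric space and $\lim_{t\downarrow0}M'(t)<0$.*

### Previous work

Leinster and Meckes [LM] conjectured monotonicity for metric spaces of negative type. For three-point metric spaces it follows from the positivity of the weighting [L]. Pendyala [P, Theorem 4.1] disproved the conjecture with a 14-point metric space. Gomi and Tsuji also gave a 12-point metric counterexample and proved monotonicity for four-point metric spaces [GT, Theorem 1.3]. Those metric results are separate from the theorem above and are not treated here.

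To my knowledge, the proof in [GT] is the only previous proof of the theorem.

For (a), the difficulty is that a weight can be negative. Gomi and Tsuji solve for the weighting and reduce the claim to two inequalities in three variables. A monotonicity argument then reduces these to boundary cases. One boundary case is settled by repeated differentiation. The other uses two long identities between hyperbolic functions, one for each of two parameter ranges [GT, Proposition 3.3 and Lemmas 3.4–3.6].

For (b), following Roff and Yoshinaga [RY], they expand the determinant and adjugate of a $4\times4$ matrix to order $t^5$ by computer. They expand a five-point example to order $t^7$, and obtain larger examples by wedge sums.

### What is new

The contribution is the two proofs.

* **Three points.** We do not solve for the weighting. We write $M'$ as a quadratic form in two weights of the same sign, and show that the square terms dominate the cross term. The only facts needed to estimate the exponential are $e^u\ge1+u$ and $\sinh u>u$ for $u>0$. This replaces the boundary reduction and all the auxiliary lemmas of [GT, §3].
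* **Four or more points.** We let four points collide along a plane cubic curve. The magnitude function then converges to the rational function
$$m(t)=\frac32-\frac{t+3}{2(t^2+4t+57)},$$
which satisfies $m(1)>m(3)$ and $m'(0)<0$. The whole calculation is displayed below and needs no computer.

Several ingredients come from elsewhere. Elimination of a base point is a Schur complement argument. It appears in [GT, Lemma 5.3], where it is applied to metric spaces, for which the cross terms already have the favourable sign. Our new step is to control a cross term of the unfavourable sign. Our passage from $4$ to $n$ points is the wedge sum of [GT, Theorem 4.1] written in coordinates. Factoring Vandermonde matrices out of a kernel matrix is standard in the study of flat limits; see [BU]. No result from these papers is assumed.

## 2. Three standard facts

The first two facts go back to Schoenberg [S]. We include the proofs for completeness.

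**Euclidean model.** *A semimetric has negative type if and only if $d_{ij}=|v_i-v_j|^2$ for distinct points $v_0=0,v_1,\dots,v_{n-1}$ of a Euclidean space.*

Put $G_{ij}=\frac12(d_{0i}+d_{0j}-d_{ij})$ for $i,j\ge1$. If $\sum_i\lambda_i=0$, then
$$\sum_{i,j\ge0}\lambda_i\lambda_jd_{ij}=-2\sum_{i,j\ge1}\lambda_i\lambda_jG_{ij}.$$
So negative type means that $G$ is positive semidefinite, that is, a Gram matrix $(\langle v_i,v_j\rangle)$.

**Invertibility.** *For such a semimetric, $Z(t)$ is positive definite for $t>0$.*

If $\xi$ is a standard Gaussian vector, then
$$\lambda^{T}Z(t)\lambda=\mathbb E\,\Big|\sum_j\lambda_je^{\mathrm i\sqrt{2t}\langle\xi,v_j\rangle}\Big|^2 .$$
This is positive for $\lambda\neq0$, because distinct characters are linearly independent.

**The derivative.** Differentiating $M=\mathbf 1^TZ^{-1}\mathbf 1$ gives
$$M'(t)=-w^TZ'(t)\,w=2\sum_{i<j}d_{ij}e^{-td_{ij}}w_iw_j.\tag{1}$$

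## 3. Proof of (a)

For one point, $M=1$. For two points, $M(t)=2/(1+e^{-td_{01}})$, which has positive derivative.

Now let $X$ have three points. After rescaling $d$, it suffices to prove $M'(1)>0$. Label the points so that $d_{12}$ is a largest distance, and put
$$a=d_{01},\quad b=d_{02},\quad c=d_{12},\qquad x=e^{-a},\quad y=e^{-b},\quad z=e^{-c}.$$
By the Euclidean model and the Cauchy–Schwarz inequality,
$$k:=c-a-b=-2\langle v_1,v_2\rangle\le2\sqrt{ab}.\tag{2}$$

**Step 1: eliminate $w_0$.** The weighting satisfies
$$w_0+xw_1+yw_2\;=\;xw_0+w_1+zw_2\;=\;yw_0+zw_1+w_2\;=\;1 .$$
Comparing the first expression with each of the other two gives
$$w_0=w_1-pw_2=w_2-qw_1,\qquad p=\frac{y-z}{1-x}\ge0,\quad q=\frac{x-z}{1-y}\ge0 .$$
In particular $(1+q)w_1=(1+p)w_2$. Since $w\ne0$, it follows that $w_1w_2>0$.

Put $L=axp+byq-cz$. By (1) and the AM–GM inequality,
$$
\begin{aligned}
\tfrac12M'(1)&=ax\,w_1(w_1-pw_2)+by\,w_2(w_2-qw_1)+cz\,w_1w_2\\
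&=ax\,w_1^2+by\,w_2^2-L\,w_1w_2\\
&\ge\big(2\sqrt{abxy}-L\big)\,w_1w_2 .
\end{aligned}
$$
It remains to show that $L<2\sqrt{abxy}$.

**Step 2: bound $L$.** Put $F=\dfrac a{1-x}+\dfrac b{1-y}$. We have
$$xp=z+\frac{xy-z}{1-x},\qquad yq=z+\frac{xy-z}{1-y},\qquad z=xy\,e^{-k},$$
and therefore
$$L=F(xy-z)-kz=xy\big(F-(F+k)e^{-k}\big)=xy\int_0^k(F-1+s)\,e^{-s}\,ds.\tag{3}$$
For $u>0$, the inequalities $1-e^{-u}<\min(1,u)$ and $u<2\sinh(u/2)$ give
$$\max(1,u)<\frac{u}{1-e^{-u}}<e^{u/2}.$$
Applying this with $u=a$ and $u=b$, we obtain
$$\max(1,a)<F-1<e^{a/2}+e^{b/2}-1<e^{(a+b)/2}=\frac1{\sqrt{xy}}.\tag{4}$$

Suppose $k\le0$. Since $c\ge b$, we have $k\ge-a$. By (4), the integrand in (3) is positive on $[k,0]$, so $L\le0$.

Suppose $k>0$. Since $F-1>1$, for $s\ge0$ we have $F-1+s\le(F-1)(1+s)\le(F-1)e^s$. So the integrand in (3) is at most $F-1$. By (2) and (4),
$$L\le xy\,k\,(F-1)<2\sqrt{abxy}.$$

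This proves (a). $\qquad\blacksquare$

## 4. Proof of (b)

Fix $n\ge4$, and consider the curve
$$\gamma(s)=(s,\;s^2+6s^3)$$
in the plane spanned by the first two standard basis vectors $e_1,e_2$ of $\mathbb R^{n-2}$. For $h>0$, take the $n$ distinct points
$$v_i=\gamma(ih)\quad(0\le i\le3),\qquad v_i=h\,e_{i-1}\quad(4\le i\le n-1),$$
and put $d_{ij}=|v_i-v_j|^2$. This semimetric has negative type. It is not a metric, because both coordinates of $\gamma$ increase for $s\ge 0$, so that
$$d_{02}-d_{01}-d_{12}=2\langle v_1-v_0,\,v_2-v_1\rangle>0 .$$
Let $M_h$ be its magnitude function. We show that every sufficiently small $h$ gives the required example.

**Step 1: eliminate $v_0=0$.** Put $\mu_j=e^{-t|v_j|^2}w_j$. The equations $Z(t)w=\mathbf 1$ become
$$\sum_{j\ge0}e^{2t\langle v_i,v_j\rangle}\mu_j=e^{t|v_i|^2}.$$
The equation for $i=0$ says $\sum_j\mu_j=1$. Subtracting it from the others leaves the nonsingular system
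$$\sum_{j\ge1}A_{ij}\mu_j=g_i\quad(i\ge1),\qquad A_{ij}=e^{2t\langle v_i,v_j\rangle}-1,\quad g_i=e^{t|v_i|^2}-1 .$$
Moreover $M_h(t)=\sum_j e^{t|v_j|^2}\mu_j=1+\sum_{j\ge1}g_j\mu_j$.

Each $v_i$ with $i\ge4$ is orthogonal to all the other $v_j$. Its equation therefore decouples, and it contributes $g_i^2/A_{ii}=\tanh(th^2/2)$. Writing $A=(A_{ij})_{i,j=1}^3$ and $g=(g_i)_{i=1}^3$, we get
$$M_h(t)=1+g^TA^{-1}g+(n-4)\tanh(th^2/2).\tag{5}$$

**Step 2: let the points collide.** Write
$$e^{2t\langle\gamma(s),\gamma(u)\rangle}-1=\sum_{r,l\ge1}\alpha_{rl}(t)\,s^ru^l,\qquad e^{t|\gamma(s)|^2}-1=\sum_{r\ge1}\beta_r(t)\,s^r .$$
With $\nu_r=h^r(1,2^r,3^r)^T$, this gives $A=\sum\alpha_{rl}\,\nu_r\nu_l^T$ and $g=\sum\beta_r\nu_r$.

Let $V$ be the invertible Vandermonde-type matrix with columns $\nu_1,\nu_2,\nu_3$, and put
$$B=V^{-1}A\,(V^{-1})^T,\qquad f=V^{-1}g .$$
Then $g^TA^{-1}g=f^TB^{-1}f$.

The matrix $V$ is a constant matrix times $\operatorname{diag}(h,h^2,h^3)$. So each entry of $B$ and $f$ is an entire function of $(h,t)$ divided by a power of $h$. For $r\le3$, the vector $V^{-1}\nu_r$ is the $r$-th standard basis vector. For $r\ge4$, its $j$-th entry is a constant times $h^{r-j}$, which vanishes at $h=0$. Thus no negative powers of $h$ occur. The entries of $B$ and $f$ are entire in $(h,t)$, and
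$$B|_{h=0}=(\alpha_{rl})_{r,l=1}^3,\qquad f|_{h=0}=(\beta_r)_{r=1}^3 .$$

**Step 3: compute the limit.** Let
$$P=\langle\gamma(s),\gamma(u)\rangle=su+s^2u^2(1+6s)(1+6u).$$
Modulo $s^4$ and $u^4$,
$$P^2\equiv s^2u^2+2s^3u^3,\qquad P^3\equiv s^3u^3,\qquad e^{2tP}-1\equiv2t\big(P+tP^2+\tfrac23t^2P^3\big),$$
and $e^{t|\gamma(s)|^2}-1\equiv ts^2$. Hence, with $\rho=36+2t+\frac23t^2$,
$$B|_{h=0}=2t\begin{pmatrix}1&0&0\\0&1+t&6\\0&6&\rho\end{pmatrix},\qquad f|_{h=0}=\begin{pmatrix}0\\t\\0\end{pmatrix}.$$
The lower $2\times2$ block inside the parentheses has determinant
$$(1+t)\rho-36=\tfrac23\,t\,(t^2+4t+57),\tag{6}$$
which is positive for $t>0$. So (5) gives, for each $t>0$,
$$\lim_{h\to0}M_h(t)=1+\frac t2\cdot\frac{\rho}{(1+t)\rho-36}=\frac32-\frac{t+3}{2(t^2+4t+57)}=m(t).$$
Since
$$m(1)=\frac32-\frac1{31}>\frac32-\frac1{26}=m(3),$$
we have $M_h(1)>M_h(3)$ for all sufficiently small $h$. Thus monotonicity fails for every $n\ge4$.

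**Step 4: the slope at $t=0$.** This step is needed only for the last assertion of (b).

For fixed $h>0$ we have $g=O(t)$ and $A=2tG+O(t^2)$, where $G$ is the Gram matrix of $v_1,v_2,v_3$. These vectors lie in a plane through the origin, so $\det G=0$. Hence the numerator and denominator of
$$f^TB^{-1}f=\frac{f^T\operatorname{adj}(B)f}{\det B}$$
are both $O(t^4)$ for every $h>0$. As entire functions of $(h,t)$, they are therefore divisible by $t^4$.

By (6), the function $t^{-4}\det B$ equals $\frac{16}3(t^2+4t+57)$ at $h=0$, so it is nonzero at $(h,t)=(0,0)$. Thus $M_h(t)$ extends to an analytic function of $(h,t)$ near $(0,0)$, equal to $m(t)$ when $h=0$. Its $t$-derivative at $(0,0)$ is $m'(0)=-5/722<0$. By continuity, $\lim_{t\downarrow0}M_h'(t)<0$ for all sufficiently small $h>0$. $\qquad\blacksquare$

**Remark.** The strict inequality $M_h(1)>M_h(3)$ gives two variants at once.

1. It survives adding a small $\varepsilon>0$ to every nonzero distance. This produces examples of strictly negative type, as in [GT, Remark 4.2].
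2. For every $n\ge4$ there is a nonmonotone example consisting of $n$ points in the plane with squared Euclidean distance. Keep $v_0,\dots,v_3$ and add the points $(jR,0)$ for $1\le j\le n-4$. As $R\to\infty$, the matrix $Z(t)$ tends to the direct sum of the four-point matrix and an identity matrix. Hence $M(1)>M(3)$ for large $R$.
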